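\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Quantitative scattering of the defocusing energy-critical inhomogeneous nonlinear Schr\"odinger equation\\ with general data and $0<b<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defocusing energy-critical equation $iu_t+\Delta u=|x|^{-b}|u|^ku$ on $\R\times\R^n$, with $k=(4-2b)/(n-2)$, in the whole range $n\ge3$, $0<b<2$. We prove that every $\phi\in\dot H^1(\R^n)$, with no symmetry assumed, gives a unique global solution, that this solution scatters, and that its critical spacetime norm is at most $C\exp(CE[\phi]^{\gamma})$ with an explicit $\gamma<720/b$. Earlier large-data results need $b<n/2$, and a quantitative bound was available only for radial data in a smaller range. The proof follows concentration at the origin backward in time until it meets concentration of the free evolution. It uses neither concentration compactness nor the gradient of the nonlinearity.
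\end{abstract}

\section{Introduction}

Fix a dimension $n\ge3$ and a number $0<b<2$, and put $k=(4-2b)/(n-2)$. This paper concerns the following inhomogeneous nonlinear Schr\"odinger equation (INLS).
\begin{equation}\label{inls}
\left\{\begin{aligned}
&iu_t+\Delta u=|x|^{-b}|u|^ku\\
&u(0)=\phi\in\dot H^1(\R^n)
\end{aligned}\right.
\end{equation}
Equations of this kind describe laser beams in a non-uniform plasma \cite{Gill}. By a \emph{solution} on an interval $I$ we mean a function $u\in C(I,\dot H^1)$ that satisfies the equation as a distribution. Two exponents appear throughout:
\[
p=k+2=\frac{2(n-b)}{n-2},\qquad q=\frac{2(n+2)}{n-2}.
\]
The scaling $u\mapsto\lambda^{(n-2)/2}u(\lambda^2t,\lambda x)$ preserves the equation, the $L^q_{t,x}$ norm, and the \emph{energy}
\[
E[f]=\int_{\R^n}\frac12|\nabla f|^2+\frac1p|x|^{-b}|f|^p\,dx .
\]
Thus \eqref{inls} is \emph{energy-critical}, and it is \emph{defocusing} because both terms of $E$ are positive. The condition $b<2$ says only that $k>0$.

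For $b=0$, scattering of radial solutions is due to Bourgain \cite{Bourgain} in low dimensions and to Tao \cite{Tao05} in all dimensions. Tao's bound for the $L^q_{t,x}$ norm has the form $C\exp(CE^C)$. General data were treated in \cite{CKSTT,RV,Visan}, by methods that give far larger bounds.

For $b>0$, Aloui and Tayachi \cite{AT} developed a critical local theory in Lorentz spaces, including unconditional uniqueness. Most large-data results use the concentration compactness method of Kenig and Merle \cite{KM}. Cho, Hong, and Lee \cite{CHL,CL} treated the radial focusing problem for $n=3$ and $b<3/2$. Miao, Murphy, and Zheng \cite{MMZ} observed in an intercritical model that the decay of $|x|^{-b}$ can replace radial symmetry; see also Campos and Cardoso \cite{CC}. Guzm\'an and Murphy \cite{GM} and Guzm\'an and Xu \cite{GX} brought this idea to the energy-critical case in low dimensions. Park \cite{Park24} proved sub-threshold scattering for the focusing equation with general data and $0<b<\min(2,n/2)$, and stated the defocusing analogue. Yang, Zhang, and Liu \cite{YZL} gave a proof of the defocusing theorem in the same range. These arguments proceed by contradiction and give no explicit bound. Beyond $b<n/2$, Lee \cite{Lee} obtained local and small-data results in part of the remaining range $n=3$, $3/2\le b<2$.

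The only quantitative large-data result for \eqref{inls} that we know is that of Park \cite{Park23}, which is our starting point. Adapting \cite{Tao05}, he proved the bound $C\exp(CE^C)$ for \emph{radial} data in $H^1$ (in $\dot H^1$ if $k>1$). His range is $0<b<\min(2,n/2)$ without the cases $n=4$, $1\le b<2$ and $n=5$, $1/2\le b\le5/4$.

Our two main theorems remove the symmetry assumption, the finite mass assumption, and all of these restrictions on $(n,b)$.

\begin{thrm}\label{thm:main}
Let $n\ge3$, $0<b<2$, and $\phi\in\dot H^1(\R^n)$. Then \eqref{inls} has a solution $u\in C(\R,\dot H^1)$, and every solution on an interval containing $0$ is a restriction of $u$. The energy is conserved, and $\phi\mapsto u$ is continuous from $\dot H^1$ to $C([-T,T],\dot H^1)$ for each $T>0$. Moreover,
\begin{equation}\label{mainbound}
\|u\|_{L^{q}(\R\times\R^n)}\le C\exp\big(CE[\phi]^{\gamma}\big),\qquad \gamma=\frac{20p^2}{b}<\frac{720}{b},
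\end{equation}
where $C$ depends only on $n$ and $b$.
\end{thrm}

\begin{thrm}\label{thm:scat}
For the solution $u$ of Theorem \ref{thm:main} there are $U_\pm\in\dot H^1(\R^n)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}U_\pm\|_{\dot H^1}=0 .
\]
If $\phi\in H^1(\R^n)$, the convergence also holds in $H^1$.
\end{thrm}

\begin{remk}
To our knowledge, two things are new relative to \cite{Park24,YZL}. The first is the bound \eqref{mainbound} for non-radial data, for every pair $(n,b)$. The second is large-data global well-posedness and scattering for $n=3$, $3/2\le b<2$, even for radial data. We have not optimized $\gamma$, and we do not know whether a polynomial bound holds. The proof gives nothing for $b=0$.
\end{remk}

Unless another dependence is indicated, the constants $C,c>0$ depend only on $n$ and $b$.

We outline the argument. Call $(t,R)$ a bubble if a scale-invariant norm of $u(t)$ on the ball $|x|<R$ is not small. There are three steps.
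\begin{itemize}
\item At each bubble, either the free evolution $e^{it\Delta}\phi$ also concentrates, or there is an earlier bubble at a comparable scale. This is where $b>0$ replaces symmetry. So each bubble is joined by a chain of bubbles to a place where the free evolution concentrates.
\item The two ends of a chain are at most exponentially far apart, in time and in scale.
\item The Strichartz estimate for $e^{it\Delta}\phi$ then bounds the measure of the set of all bubbles, and this measure controls the $L^q_{t,x}$ norm.
\end{itemize}
The second step rests on the combination of the Morawetz inequality, local mass conservation, and finite energy introduced in \cite{Bourgain,Tao05} and used in \cite{Park23}. The idea of propagating chains of bubbles backward comes from Tao's work on the Navier--Stokes equations \cite{TaoNS}.

The restriction $b<n/2$ arises when $\nabla(|x|^{-b}|u|^ku)$ is put in a dual Strichartz space, which requires $|x|^{-b-1}\in L^{2n/(n+2)}_{\rm loc}$. We never form this gradient. For the spacetime bound we use spatial differences in a non-admissible norm of the type used by Tao and Visan \cite{TV}. For scattering we use differences in time, following the idea of Kato \cite{Kato} and Pecher \cite{Pecher} that time regularity can stand in for space regularity.

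\section{The Regularized Equation and Other Basic Estimates}

\subsection{Definitions and Properties of Local Norms}

We write $\|\cdot\|_\mu$ for the norm of $L^\mu(\R^n)$, $2^*=2n/(n-2)$, $B_R=\{|x|<R\}$, $\Omega_R=B_R\setminus B_{R/2}$, and $f^{(y)}(x)=f(x+y)$. Sums over $R,S,N,N'$ run over $2^{\Z}$. Fix a smooth radial $0\le\chi\le1$ that equals $1$ on $B_1$ and is supported in $B_2$. Let $P_{\le N}$ be the multiplier with symbol $\chi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$.

We use the dispersive estimate $\|e^{it\Delta}f\|_\mu\le C|t|^{-n(1/2-1/\mu)}\|f\|_{\mu'}$ for $2\le\mu\le\infty$. We also use the Strichartz estimates \cite{KT} in $L^a_tL^\mu_x$ for admissible pairs, meaning $a\ge2$ and $2/a=n(1/2-1/\mu)$.

Let $\alpha=b/p\in(0,1)$. Then
\[
n\Big(\frac12-\frac1p\Big)=1-\alpha,\qquad \frac1p=\frac\alpha2+\frac{1-\alpha}{2^*},\qquad n\Big(\frac12-\frac1q\Big)=1+\frac2q .
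\]
Fix $\rho>\max(2q/k,\,1/\alpha,\,n)$ and define $\delta,r,\ell,\sigma$ by
\[
\delta=1-\frac1\rho=n\Big(\frac12-\frac1r\Big),\qquad \ell=\frac n{2\delta},\qquad \sigma=\frac1\rho+\frac2q .
\]
The pair $(2/\delta,r)$ is admissible, and
\[
2<r<2^*,\quad \frac1{r'}=\frac1\ell+\frac1r,\quad r'<\frac n2<\ell<\frac pk,\quad 0<\sigma<1,\quad \frac nr-\sigma=\frac nq .
\]

\begin{defn}
For $f\in\dot H^1$ and $R>0$, let $V_f=|x|^{-b}|f|^k$ and
\[
M_R(f)=R^{-1}\|f\|_{L^2(B_R)},\qquad A_R(f)=R^{-\alpha}\|f\|_{L^p(B_R)},\qquad A_*(f)=\sup_{R>0}A_R(f).
\]
\end{defn}

The inequalities of H\"older, Sobolev, and Hardy give
\begin{gather}
M_R(f)\le CA_R(f)\le C\min\big(\|\nabla f\|_2,\ R^{2/q}\|f\|_q\big),\label{basic1}\\
A_R(f)\le CM_R(f)^\alpha\|\nabla f\|_2^{1-\alpha},\label{basic2}\\
\int_0^\infty M_R(f)^2\frac{dR}R=\frac12\big\||x|^{-1}f\big\|_2^2\le C\|\nabla f\|_2^2 .\label{hardy}
\end{gather}
Since $R^{-2/q}M_R(f)\le C\sum_{S\le R}(S/R)^{1+2/q}\|f\|_{L^q(\Omega_S)}$ for dyadic $R$, Young's inequality gives
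\begin{equation}\label{qsum}
\sum_RR^{-2}M_R(f)^q\le C\|f\|_q^q .
\end{equation}
Finally, $\||x|^{-\alpha}f\|_p\le\||x|^{-1}f\|_2^\alpha\|f\|_{2^*}^{1-\alpha}\le C\|\nabla f\|_2$. Hence $E$ is continuous on $\dot H^1$, and multiplication by $V_f$ maps $\dot H^1$ to $\dot H^{-1}$ with norm at most $C\|\nabla f\|_2^k$.

\begin{lem}
Let $f,w\in\dot H^1$, $1\le\mu\le p/k$, and $\lambda>0$. Then
\begin{gather}
\|V_f\|_{L^\mu(\Omega_R)}\le CR^{n/\mu-2}A_R(f)^k,\label{V1}\\
\Big(\sum_{R:\,A_R(f)\le\lambda}\|V_f\|_{L^\ell(\Omega_R)}\Big)^\rho\le C\lambda^{k\rho-q}\|f\|_q^q,\label{V2}\\
\|V_fP_Nw\|_{r'}\le CA_*(f)^kN^{2-\delta}\|P_Nw\|_2 .\label{V3}
\end{gather}
\end{lem}

\begin{proof}
The first bound is H\"older's inequality. By \eqref{V1} and \eqref{basic1}, the sum in \eqref{V2} is at most
\[
C\sum_RR^{-2/\rho}\min(\lambda,R^{2/q}\|f\|_q)^k .
\]
As $k\rho>q$, the terms decay geometrically on both sides of $R^2=(\lambda/\|f\|_q)^q$. This proves \eqref{V2}. Next, summing \eqref{V1} gives
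\[
\|V_f\|_{L^{r'}(B_{1/N})}\le CA_*(f)^kN^{2-\delta-n/2},\qquad
\|V_f\|_{L^\ell(\R^n\setminus B_{1/N})}\le CA_*(f)^kN^{2-2\delta}.
\]
We obtain \eqref{V3} by pairing these with the Bernstein inequalities $\|P_Nw\|_\infty\le CN^{n/2}\|P_Nw\|_2$ and $\|P_Nw\|_r\le CN^\delta\|P_Nw\|_2$.
\end{proof}

\subsection{Some Well-posedness Results}

For $\epsilon>0$ let $g(x)=(|x|^2+\epsilon^2)^{-b/2}$, and consider
\begin{equation}\label{reg}
iu_t+\Delta u=g|u|^ku,\qquad u(0)=\phi\in C_c^\infty(\R^n).
\end{equation}
The coefficient is smooth, bounded, and positive, and $k<4/(n-2)$. By the classical subcritical theory \cite[Sections 4.3, 5.3, 6.1]{Caz}, there is a global solution $u\in C(\R,H^2)\cap C^1(\R,L^2)$, and it conserves $E_\epsilon[u]=\int\frac12|\nabla u|^2+\frac1pg|u|^p$. We call $u$ a \emph{regular solution of size $H$} if $2E_\epsilon[\phi]\le H^2$. Then $\|\nabla u(t)\|_2\le H$ for all $t$.

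Our estimates use only that $g$ is radially decreasing, $g\le|x|^{-b}$, and $|\nabla g|\le bg/|x|$. They are therefore uniform in $\epsilon$.

Differences of solutions will be handled by the next lemma.

\begin{lem}\label{lem:lin}
Let $I\ni0$ be an interval and let $W\in L^\rho(I,L^\ell)$ be complex-valued. Suppose that $z\in C(I,L^2)\cap L^\infty_{\rm loc}(I,H^1)$ solves $iz_t+\Delta z=Wz+G_1+G_2$. Then, with all norms taken over $I$,
\[
\|z\|_{L^\infty_tL^2_x}+\|z\|_{L^{2/\delta}_tL^r_x}\le C_W\Big(\|z(0)\|_2+\|G_1\|_{L^1_tL^2_x}+\|G_2\|_{L^{2/(2-\delta)}_tL^{r'}_x}\Big),
\]
where $C_W$ depends only on $n$, $b$, and an upper bound for $\|W\|_{L^\rho_tL^\ell_x}$. If $I=\R$ and $G_1=G_2=0$, then $e^{-it\Delta}z(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
The left side is finite on compact subintervals because $H^1\subset L^r$. H\"older's inequality gives
$\|Wz\|_{L^{2/(2-\delta)}_tL^{r'}_x}\le\|W\|_{L^\rho_tL^\ell_x}\|z\|_{L^{2/\delta}_tL^r_x}$.
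Split $I$ into finitely many intervals on which the norm of $W$ is small, and apply the Strichartz estimates on each in turn. The last claim follows from Duhamel's formula, since $Wz$ then lies in a dual Strichartz space on $\R$.
\end{proof}

\subsection{Morawetz Inequality}

We use the localized Morawetz argument of \cite{Bourgain,Tao05,Park23}, but keep the quadratic term instead of the nonlinear one.

\begin{lem}\label{lem:mor}
Let $u$ be a regular solution of size $H$. For every bounded interval $I$ and $R>0$,
\[
\int_IM_R(u(t))^2\,dt\le CH^2R|I|^{1/2}.
\]
\end{lem}

\begin{proof}
Let $L=|I|^{1/2}$. If $L\le R$, use \eqref{basic1}. Otherwise put $h=(|x|^2+R^2)^{1/2}$, $a=h\,\chi(x/L)$, and $Z(t)=2\,\mathrm{Im}\int\bar u\nabla u\cdot\nabla a$. Then $|Z|\le CH^2L$ by \eqref{basic1}, and the Morawetz identity reads
\[
Z'=\int4\sum_{i,j}\partial_i\partial_ja\,\mathrm{Re}(\partial_i\bar u\,\partial_ju)-|u|^2\Delta^2a+\frac{2k}pg|u|^p\Delta a-\frac4p|u|^p\nabla g\cdot\nabla a\,dx .
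\]
On $B_L$ the function $a=h$ is convex and radially increasing, and
\[
-\Delta^2h=(n-1)(n-3)h^{-3}+6(n-3)R^2h^{-5}+15R^4h^{-7}.
\]
So all four terms are non-negative on $B_L$, and $-\Delta^2a\ge cR^{-3}$ on $B_R$. On $\Omega_{2L}$ we have $|\nabla^ja|\le CL^{1-j}$ for $j\le4$, so this region contributes at most $CH^2/L$ in absolute value. Hence $Z'\ge cR^{-1}M_R(u)^2-CH^2/L$. Integrating over $I$ proves the lemma.
\end{proof}

\subsection{Local Mass Conservation}

Let $w$ be either a regular solution of size $H$ or the free evolution of its initial data. The identity $\partial_t|w|^2=-2\nabla\cdot\mathrm{Im}(\bar w\nabla w)$ and the Cauchy--Schwarz inequality show that $\|\chi(\cdot/R)w(t)\|_2$ is Lipschitz in $t$ with constant $CH/R$. Therefore
\begin{equation}\label{mass}
\|w(s)\|_{L^2(B_{2R})}\ge\|w(t)\|_{L^2(B_R)}-CH\frac{|t-s|}R .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

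\subsection{The Main Road Map}

Until Subsection \ref{sec:limit}, $u$ is a regular solution of size $H\ge H_0$, where $H_0=H_0(n,b)$ is large. The constants $C,c$ in this part do not depend on $H_0$. Our goal is
\begin{equation}\label{goal}
\|u\|_{L^q(\R\times\R^n)}\le\exp(H^{2\gamma}).
\end{equation}
We write $v=e^{it\Delta}\phi$, $V=g|u|^k\le V_u$, and $F=Vu$, and we set
\[
\Lambda=H^{p/\alpha},\qquad K=\Lambda^5,\qquad D=\exp(\Lambda^{37}).
\]
Note that $H^{2\gamma}=\Lambda^{40}$. The first lemma, proved in Subsection \ref{sec:exotic}, reduces \eqref{goal} to a bound for $V$.

\begin{lem}\label{lem:exotic}
For every compact interval $I$,
\[
\|u\|^q_{L^q(I\times\R^n)}\le CH^q\Big(1+\int_I\|V(t)\|_\ell^\rho\,dt\Big).
\]
\end{lem}

\begin{defn}
A pair $(t,R)\in\R\times2^\Z$ is a \emph{bubble} if $A_R(u(t))\ge1/H$. A bubble is \emph{free} if in addition $A_R(v(t))\ge1/(2H)$. Two pairs $(t,R)$ and $(s,S)$ are \emph{adjacent} if
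\[
K^{-1}\le S/R\le K\qquad\text{and}\qquad K^{-1}RS\le|t-s|\le KRS .
\]
A \emph{chain} is a finite sequence of bubbles $(t_j,R_j)_{j=0}^J$ in which consecutive terms are adjacent and $t_j$ is strictly monotone.
\end{defn}

\begin{lem}\label{lem:persist}
If $(t,R)$ is a bubble and $|s-t|\le R^2/\Lambda$, then $M_{2R}(u(s))\ge H/\Lambda$. If the bubble is free, then also $M_{2R}(v(s))\ge H/\Lambda$.
\end{lem}

\begin{proof}
Let $w$ be $u$ or $v$ accordingly. By \eqref{basic2}, $M_R(w(t))\ge cH^{1-2/\alpha}$. By \eqref{mass}, $2M_{2R}(w(s))\ge H(cH^{-2/\alpha}-C/\Lambda)$. This is at least $2H/\Lambda$, since $p>2$ and $H\ge H_0$.
\end{proof}

The next two propositions carry the proof. We establish them in Subsections \ref{sec:back} and \ref{sec:chain}.

\begin{prop}\label{prop:back}
Let $(t,R)$ be a bubble that is not free, with $t\ge0$. Then it is adjacent to a bubble $(s,S)$ with $0\le s<t$.
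\end{prop}

\begin{prop}\label{prop:chain}
Every chain satisfies $|t_J-t_0|\le DR_0^2$ and $D^{-1}\le R_J/R_0\le D$.
\end{prop}

Give $\R\times2^\Z$ the scale-invariant measure $\nu$ that equals $R^{-2}dt$ on $\R\times\{R\}$.

\begin{cor}\label{cor:count}
The set $\mathcal B$ of all bubbles satisfies $\nu(\mathcal B)\le D^5$.
\end{cor}

\begin{proof}
Let $(t,R)$ be a bubble with $t\ge0$. Since $u\in C(\R,H^2)\subset C(\R,L^q)$, \eqref{basic1} shows that the scales of the bubbles with time in $[0,t]$ have a positive lower bound $R_{\min}$. Each use of Proposition \ref{prop:back} lowers the time by at least $R_{\min}^2/K$, so the iteration stops. Thus some chain starts at $(t,R)$ and ends at a free bubble $(t_J,R_J)$, possibly with $J=0$. Time reversal gives the same conclusion for $t<0$.

Let $\mathcal N(t,R)=\{(s,S):D^{-2}\le S/R\le D^2,\ |s-t|\le D^4R^2\}$. By Proposition \ref{prop:chain}, this set contains every $(s,2R_J)$ with $|s-t_J|\le R_J^2/\Lambda$. Lemma \ref{lem:persist} then gives
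\[
\int_{\mathcal N(t,R)}M_S(v(s))^q\,d\nu(s,S)\ge\tfrac12H^q\Lambda^{-q-1}\qquad\text{for all }(t,R)\in\mathcal B .
\]
For fixed $(s,S)$, the pairs $(t,R)$ with $(s,S)\in\mathcal N(t,R)$ form a set of measure at most $CD^4\log D$. We integrate over $\mathcal B$ and use Fubini's theorem, \eqref{qsum}, and the Strichartz bound $\|v\|_{L^q_{t,x}}\le CH$. This yields $\nu(\mathcal B)\le C\Lambda^{q+1}D^4\log D\le D^5$.
\end{proof}

We can now prove \eqref{goal}. At time $t$, apply \eqref{V1} and \eqref{basic1} on the annuli $\Omega_R$ with $(t,R)\in\mathcal B$, and apply \eqref{V2} with $\lambda=1/H$ on the others. A sum of distinct terms of a geometric sequence is comparable to its largest term, so
\[
\|V(t)\|_\ell^\rho\le CH^{k\rho}\sum_{R:\,(t,R)\in\mathcal B}R^{-2}+CH^{q-k\rho}\|u(t)\|_q^q .
\]
For compact $I$, Lemma \ref{lem:exotic} and Corollary \ref{cor:count} now give
\[
\|u\|_{L^q(I\times\R^n)}^q\le CH^q(1+H^{k\rho}D^5)+CH^{2q-k\rho}\|u\|_{L^q(I\times\R^n)}^q .
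\]
The last term is finite. It can be absorbed because $k\rho>2q$ and $H\ge H_0$. Letting $I$ increase to $\R$, we obtain \eqref{goal}.

\subsection{Proof of Proposition \ref{prop:back}}\label{sec:back}

Suppose that there is no such bubble $(s,S)$. Let $\psi_S(x)=\chi(2x/S)-\chi(4x/S)$, which is supported in $S/4\le|x|\le S$, and let $F_S=\psi_SF$. Then $F=\sum_SF_S$ in $L^{p'}$. Since $(t,R)$ is not free, Duhamel's formula gives
\begin{equation}\label{duh}
\frac1{2H}\le\sum_SQ_S,\qquad Q_S=\int_0^tA_R\big(e^{i\tau\Delta}F_S(t-\tau)\big)\,d\tau .
\end{equation}

Let $\kappa(\lambda)=\min(\lambda^{\alpha-1},\lambda^{-n/2})$. As $0<\alpha<1$ and $n\ge3$,
\begin{equation}\label{kappa}
\int_0^\infty\kappa(\lambda)\max(\lambda,\lambda^{-1})^{\alpha/3}\,d\lambda<\infty .
\end{equation}
The $L^{p'}\to L^p$ and $L^1\to L^\infty$ dispersive estimates bound $A_R(e^{i\tau\Delta}f)$ by $CR^{-\alpha}\tau^{\alpha-1}\|f\|_{p'}$ and by $CR^{n/2-1}\tau^{-n/2}\|f\|_1$, respectively. Hence
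\begin{equation}\label{kernel}
A_R(e^{i\tau\Delta}f)\le\frac C{RS}\,\kappa\Big(\frac\tau{RS}\Big)\|f\|_{Y_S},\qquad
\|f\|_{Y_S}:=S^\alpha\|f\|_{p'}+S^{1-n/2}\|f\|_1 .
\end{equation}
If the support of $f$ has measure at most $CS^n$, then $\|f\|_{Y_S}\le CS^\alpha\|f\|_{p'}$. In particular, since $b=\alpha p$,
\begin{equation}\label{FS}
\|F_S(s)\|_{Y_S}\le CA_S(u(s))^{p-1}\le CH^{p-1}.
\end{equation}
We split the sum in \eqref{duh} into three parts.

\medskip\noindent\emph{Comparable scales: $R/K\le S\le KR$.}
There are at most $C\log K$ such $S$. If $\tau\le t$ and $K^{-1}\le\tau/(RS)\le K$, then $(t-\tau,S)$ is adjacent to $(t,R)$. It is therefore not a bubble, and $\|F_S(t-\tau)\|_{Y_S}\le CH^{1-p}$. For the other $\tau$ we use the last bound in \eqref{FS} and the decay in \eqref{kappa}. Thus
\begin{equation}\label{mid}
\sum_{R/K\le S\le KR}Q_S\le C\big(H^{1-p}+H^{p-1}K^{-\alpha/3}\big)\log K .
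\end{equation}

\medskip\noindent\emph{Small scales: $S<R/K$.}
Here the gain comes from the Morawetz inequality. By \eqref{basic1} and \eqref{basic2}, $A_S(u)^{p-1}\le CH^{p-1}(M_S(u)/H)^\alpha$. For $\lambda\in2^\Z$, Lemma \ref{lem:mor} and H\"older's inequality give
\[
\frac1{\lambda RS}\int_{\lambda RS}^{2\lambda RS}A_S(u(t-\tau))^{p-1}d\tau\le CH^{p-1}\Big(\frac S{\lambda R}\Big)^{\alpha/4}.
\]
Since $\kappa$ is decreasing, \eqref{kappa}--\eqref{FS} imply
\begin{equation}\label{small}
Q_S\le CH^{p-1}\Big(\frac SR\Big)^{\alpha/4}\sum_{\lambda\in2^\Z}\lambda^{1-\alpha/4}\kappa(\lambda)\le CH^{p-1}\Big(\frac SR\Big)^{\alpha/4}.
\end{equation}

\medskip\noindent\emph{Large scales: $S>KR$.}
Only high frequencies can travel quickly from $|x|\sim S$ to $B_R$, and these are small because $F_S$ has some regularity. We claim that, at every time,
\begin{equation}\label{holder}
\|F_S^{(y)}-F_S\|_{Y_S}\le CH^{p-1}(|y|/S)^\alpha .
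\end{equation}
For $|y|\ge S$ this follows from \eqref{FS}. Let $|y|<S$. We have $|\psi_Sg|\le CS^{-b}$, $|\nabla(\psi_Sg)|\le CS^{-b-1}$, and $\|u\|_{L^p(B_{3S})}\le CS^\alpha H$. Interpolation between $L^2$ and $L^{2^*}$ gives $\|u^{(y)}-u\|_p\le C|y|^\alpha H$. Therefore
\[
\|F_S^{(y)}-F_S\|_{p'}\le CS^{-b}(S^\alpha H)^k|y|^\alpha H+CS^{-b-1}|y|(S^\alpha H)^{k+1}\le CH^{p-1}S^{-\alpha}(|y|/S)^\alpha ,
\]
which proves \eqref{holder}. Integrating \eqref{holder} against the kernel of $P_{\le N}$, we find for every real $N>0$ that
\begin{equation}\label{high}
\|P_{>N}F_S\|_{Y_S}\le CH^{p-1}(NS)^{-\alpha}.
\end{equation}

For $0<\tau\le S^2$ choose $N=S/(64\tau)$. The convolution kernel of $e^{i\tau\Delta}P_{\le N}$ is
\[
(2\pi)^{-n}N^n\int e^{i(Nx\cdot\zeta-\tau N^2|\zeta|^2)}\chi(\zeta)\,d\zeta .
\]
If $|x|\ge S/8$, then $\tau N^2\le N|x|/8$, so the gradient of the phase has size at least $N|x|/2$ on $B_2$. After $n$ integrations by parts, the kernel is bounded by $C|x|^{-n}$ for these $x$. The support of $F_S$ is at distance at least $S/8$ from $B_R$. Hence, by \eqref{FS},
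\[
A_R(e^{i\tau\Delta}P_{\le N}F_S)\le CR^{n/2-1}S^{-n}\|F_S\|_1\le CH^{p-1}S^{-2}(R/S)^{n/2-1}.
\]
We estimate $P_{>N}F_S$ by \eqref{kernel} and \eqref{high}. For $\tau>S^2$ we use \eqref{kernel} and \eqref{FS} without splitting $F_S$. With $\tau=\lambda RS$, the result is
\begin{equation}\label{large}
Q_S\le CH^{p-1}\Big[\Big(\frac RS\Big)^{n/2-1}+\int_0^\infty\kappa(\lambda)\min\Big(1,\frac{\lambda R}S\Big)^\alpha d\lambda\Big]\le CH^{p-1}\Big(\frac RS\Big)^{\alpha/4}.
\end{equation}

Now insert \eqref{mid}, \eqref{small}, and \eqref{large} in \eqref{duh}. Since $K^{-\alpha/4}=H^{-5p/4}$, we get
\[
\frac1{2H}\le CH^{1-p}\log K+CH^{p-1}K^{-\alpha/4}\le\frac CH\big(H^{-k}\log H+H^{-p/4}\big).
\]
This is false for $H\ge H_0$, and the proposition follows.\qed

\subsection{Proof of Proposition \ref{prop:chain}}\label{sec:chain}

We may assume $J\ge1$. Let $\theta=c_1\Lambda^{-8}$, where $c_1=c_1(n,b)$ is small. Consider any $T$ with
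\begin{equation}\label{Trange}
\theta^{-2}R_0^2\le T\le|t_J-t_0| .
\end{equation}
Let $j$ be the first index for which $R_j>\theta\sqrt T$ or $|t_j-t_0|\ge T$. Then $j\ge1$. Adjacency gives $R_j\le K\theta\sqrt T$ and $|t_j-t_{j-1}|\le K^2\theta^2T\le T$. In particular $|t_j-t_0|\le2T$.

We claim that $R_j>\theta\sqrt T$. If not, then $|t_j-t_0|\ge T$ and $R_i\le\theta\sqrt T$ for all $i\le j$. Let $\mathcal T_R=\{t_i:i\le j,\ R_i=R\}$. Since $|t_i-t_{i-1}|\le K\max(R_i,R_{i-1})^2$, the $KR^2$-neighborhoods of the sets $\mathcal T_R$ cover the interval between $t_0$ and $t_j$.

Choose a maximal subset of $\mathcal T_R$ whose points are at least $R^2/\Lambda$ apart, and let $J_R$ be its cardinality. The intervals $[t_i,t_i+R^2/\Lambda)$ starting at the chosen points are disjoint and lie in $[t_0-3T,t_0+3T]$. Lemmas \ref{lem:persist} and \ref{lem:mor} give
\[
J_R\,\frac{R^2}\Lambda\,\frac{H^2}{\Lambda^2}\le CH^2R\sqrt T .
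\]
The $KR^2$-neighborhood of $\mathcal T_R$ thus has measure at most $4KR^2J_R\le C\Lambda^8R\sqrt T$. Summing over dyadic $R\le\theta\sqrt T$ yields $T\le Cc_1T$. This is impossible for small $c_1$, and the claim is proved.

Let $L=C_1\Lambda\theta^{-1}\sqrt T$ with $C_1=C_1(n,b)$ large. Then $L\ge2R_j$. By the claim, Lemma \ref{lem:persist}, and \eqref{mass},
\[
\|u(t_0)\|_{L^2(B_{2L})}\ge\frac{2H\theta\sqrt T}\Lambda-\frac{CHT}L\ge\frac{H\theta\sqrt T}\Lambda .
\]
In other words, $M_{2L}(u(t_0))\ge cH\Lambda^{-18}$. This holds for every $T$ in \eqref{Trange}, and $L$ is a fixed multiple of $\sqrt T$. So \eqref{hardy} gives $\Lambda^{-36}\log(\theta^2|t_J-t_0|/R_0^2)\le C$, that is,
\[
|t_J-t_0|\le\theta^{-2}\exp(C\Lambda^{36})R_0^2\le DR_0^2 .
\]
The same bound is trivial if the range \eqref{Trange} is empty.

Finally, monotonicity and adjacency give $|t_J-t_0|\ge|t_J-t_{J-1}|\ge K^{-2}R_J^2$. Hence $R_J\le KD^{1/2}R_0\le DR_0$. The reversed sequence is also a chain, so $R_0\le DR_J$.\qed

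\subsection{Proof of Lemma \ref{lem:exotic}}\label{sec:exotic}

For $\mu\in\{r,r'\}$ define
\[
[f]_\mu=\Big(\int_{\R^n}\|f^{(y)}-f\|_\mu^r\,\frac{dy}{|y|^{n+\sigma r}}\Big)^{1/r}.
\]
Since $0<\sigma<1$ and $n/r-\sigma=n/q>0$, the fractional Sobolev and Hardy inequalities \cite{MS} state that
\begin{equation}\label{frac}
\|f\|_q+\big\||x|^{-\sigma}f\big\|_r\le C[f]_r\qquad(f\in L^r).
\end{equation}
Let $(q,r_0)$ be admissible. Then $r_0<r$ because $\sigma<1$. The seminorm $[\cdot]_r$ is equivalent to that of $\dot B^\sigma_{r,r}$, and $r>2$, so Bernstein's inequality gives $[f]_r^2\le C\sum_NN^2\|P_Nf\|_{r_0}^2$. It follows that $[f]_r\le C\|f\|_{H^2}$, so $[u(t)]_r$ is locally bounded in time. By Minkowski's inequality and the Strichartz estimate, it also follows that
\begin{equation}\label{freeB}
\big\|[e^{it\Delta}f]_r\big\|_{L^q_t(\R)}\le C\|\nabla f\|_2 .
\end{equation}

We next estimate $F$. If $|x|\le|x'|$, then $0\le g(x)-g(x')\le Cg(x)\min(1,|x-x'|/|x|)$. Consequently
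\[
|F(x)-F(x')|\le C\big(V(x)+V(x')\big)|u(x)-u(x')|+CV(x)|u(x)|\min\Big(1,\frac{|x-x'|}{|x|}\Big).
\]
Apply this to the points $x$ and $x+y$, ordered by their distance to the origin. H\"older's inequality gives
\[
\|F^{(y)}-F\|_{r'}\le C\|V\|_\ell\Big(\|u^{(y)}-u\|_r+\big\|\min(1,|y|/|x|)\,u\big\|_r\Big).
\]
Since $\int\min(1,|y|/|x|)^r|y|^{-n-\sigma r}dy=C|x|^{-\sigma r}$, \eqref{frac} implies $[F]_{r'}\le C\|V\|_\ell[u]_r$.

Translations commute with $e^{it\Delta}$, so $[e^{it\Delta}f]_r\le C|t|^{-\delta}[f]_{r'}$. Let $I'\subset I$ be an interval. We use Duhamel's formula from its left endpoint, \eqref{freeB}, and the Hardy--Littlewood--Sobolev inequality in time from $L^a$ to $L^q$, where $1/a=1/q+1-\delta=1/q+1/\rho<1$. This gives
\[
\big\|[u]_r\big\|_{L^q(I')}\le CH+C\|V\|_{L^\rho(I',L^\ell)}\big\|[u]_r\big\|_{L^q(I')}.
\]
Split $I$ into at most $1+C\int_I\|V\|_\ell^\rho\,dt$ intervals on which the last term can be absorbed. On each of them $\|u\|_{L^q(I'\times\R^n)}\le CH$ by \eqref{frac}. Adding the $q$-th powers proves the lemma.\qed

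\subsection{Removal of the Regularization}\label{sec:limit}

We follow the classical compactness and uniqueness scheme of \cite[Chapter 3]{Caz}. Let $\mathcal X$ be the set of bounded, weakly continuous maps $u:\R\to\dot H^1$ that lie in $L^q(\R\times\R^n)$ and satisfy the equation in \eqref{inls} as distributions. For $u\in\mathcal X$, the derivative $u_t$ is bounded in $\dot H^{-1}$. Interpolation with $\dot H^1$ gives
\begin{equation}\label{half}
\|u(t)-u(s)\|_2\le C_u|t-s|^{1/2},
\end{equation}
where $C_u$ depends only on a bound for $\sup_t\|\nabla u(t)\|_2$. The same holds for regular solutions. Also, \eqref{V2} with $\lambda=C\sup_t\|\nabla u(t)\|_2$ shows that
\begin{equation}\label{Vglobal}
V_u\in L^\rho(\R,L^\ell)\qquad(u\in\mathcal X).
\end{equation}

\medskip\noindent\emph{Existence.}
Take $\phi_j\in C_c^\infty$ with $\phi_j\to\phi$ in $\dot H^1$, take $\epsilon_j\to0$, and let $u_j$ solve \eqref{reg}. Since $E_{\epsilon_j}[\phi_j]\le E[\phi_j]\to E[\phi]$, the bound \eqref{goal} holds for large $j$ with $H^2=\max(H_0^2,2E[\phi]+1)$.

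By \eqref{half}, Rellich's theorem, and the Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in $C([-T,T],L^p(B_R))$ for all $T$ and $R$. It also converges weakly in $\dot H^1$ at each time. The nonlinear terms converge in $L^1_{\rm loc}$ away from $x=0$, and by \eqref{FS} their $L^1(B_R)$ norms are at most $CH^{p-1}R^{n/2-1}$. So $u$ satisfies \eqref{inls}. By weak lower semicontinuity and Fatou's lemma, $u\in\mathcal X$, the bound \eqref{mainbound} holds, and $E[u(t)]\le E[\phi]$ for all $t$.

\medskip\noindent\emph{Uniqueness in $\mathcal X$.}
For $u,\tilde u\in\mathcal X$, the difference $z=u-\tilde u$ solves
\begin{equation}\label{diff}
iz_t+\Delta z=Wz,\qquad|W|\le C(V_u+V_{\tilde u}).
\end{equation}
If $z$ vanishes at one time, then $z\in C(\R,L^2)$ by \eqref{half}. So $z=0$ by \eqref{Vglobal} and Lemma \ref{lem:lin}.

\medskip\noindent\emph{Energy conservation and continuity.}
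Repeat the construction from the data $u(t_1)$ at a time $t_1$. By uniqueness it produces $u$ again, so $E[\phi]\le E[u(t_1)]$. Hence the energy is conserved. Both terms of $E$ are weakly lower semicontinuous, so weak convergence in $\dot H^1$ together with convergence of the energy implies strong convergence. In particular $u\in C(\R,\dot H^1)$.

Now let $\phi_j\to\phi$ be any convergent sequence in $\dot H^1$, and let $u_j\in\mathcal X$ be the corresponding solutions. The compactness argument above and uniqueness show that $u_j(t_j)\rightharpoonup u(t)$ whenever $t_j\to t$. The energies converge, so the convergence is strong. This proves continuous dependence.

\medskip\noindent\emph{Unconditional uniqueness.}
This is the usual endpoint argument; compare \cite{CKSTT,AT}. We use the Lorentz form of the Strichartz estimate \cite[Theorem 10.1]{KT}: the Duhamel operator is bounded from $L^1_tL^2_x+L^2_tL_x^{2n/(n+2),2}$ to $X=L^\infty_tL^2_x\cap L^2_tL^{2^*,2}_x$.

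Let $\tilde u\in C(I,\dot H^1)$ be a solution with data $\phi$ on a compact interval, and let $z=u-\tilde u$. We have $\dot H^1\subset L^{2^*,2}$ and $\|V_f\|_{L^{n/2,\infty}}\le C\|f\|_{2^*}^k$. Both nonlinear terms thus lie in $L^\infty(I,L^{2n/(n+2),2})$, and so $z\in X$.

The function $w=|u|+|\tilde u|$ has a compact orbit in $L^{2^*}$. Given $\eta>0$, there is therefore $\lambda$ such that, for all $t\in I$, the $L^{2^*}$ norm of $w(t)$ on $\{|x|<1/\lambda\}\cup\{w(t)>\lambda\}$ is at most $\eta$. In \eqref{diff} we can then write $W=W_1+W_2$ with $\|W_1(t)\|_{L^{n/2,\infty}}\le C\eta^k$ and $|W_2|\le C\lambda^{b+k}$. On $I\cap[-T,T]$ this gives
\[
\|z\|_X\le C(\eta^k+T\lambda^{b+k})\|z\|_X .
\]
Choosing first $\eta$ and then $T$ small, we get $z=0$ there. Finitely many repetitions cover $I$. Theorem \ref{thm:main} is proved.\qed

\section{Proof of Theorem \ref{thm:scat}}

By time reversal it is enough to consider $t\to+\infty$. In this section $V=V_u$, and constants may depend on $u$. We show that $U(t)=e^{-it\Delta}u(t)$ converges at each dyadic frequency, and that these pieces have a square-summable majorant.

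For a sequence $(e_N)_{N\in2^\Z}$ let
\[
(\Gamma e)_N=\sum_{N'}\min\Big(\frac N{N'},\frac{N'}N\Big)^{1/\rho}e_{N'} .
\]
The operator $\Gamma$ preserves positivity and is bounded on both $l^2$ and $l^\infty$. Put $e_N(t)=N\|P_Nu(t)\|_2$, so that $e(t)$ is bounded in $l^2$.

\medskip\noindent\emph{Step 1: decay of the nonlinearity.}
Suppose that $A_R(u(t))\ge\eta$. By \eqref{basic2} and \eqref{half}, $M_R(u(s))\ge c_\eta$ for $t\le s\le t+c_\eta R^2$. Then \eqref{basic1} gives $\|u\|_{L^q([t,\infty)\times\R^n)}\ge c_\eta'$, with $c'_\eta>0$ independent of $t$ and $R$. This fails for large $t$. Hence
\[
\beta(T):=\sup_{t\ge T}A_*(u(t))^k\to0\qquad\text{as }T\to\infty .
\]
If $N'\le N$, then \eqref{V3} and Bernstein's inequality give
\[
\|P_N(VP_{N'}u)\|_2\le CA_*(u)^kN^\delta(N')^{2-\delta}\|P_{N'}u\|_2 .
\]
If $N'>N$, we use $|\langle VP_{N'}u,P_Nw\rangle|\le\|P_{N'}u\|_r\|VP_Nw\|_{r'}$ and obtain the same bound with the factor $N^{2-\delta}(N')^\delta$. Summing in $N'$, we find
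\begin{equation}\label{PNF}
N^{-1}\|P_N(Vu)(t)\|_2\le C\beta(T)(\Gamma e(t))_N\qquad(t\ge T).
\end{equation}

\medskip\noindent\emph{Step 2: differences in time.}
For $h>0$, the function $u(t+h)-u(t)$ lies in $C(\R,L^2)$ by \eqref{half}. It solves an equation of the form \eqref{diff}, and by \eqref{Vglobal} the $L^\rho_tL^\ell_x$ norm of its potential is bounded independently of $h$. Lemma \ref{lem:lin} gives
\begin{gather}
\sup_{t}\|u(t+h)-u(t)\|_2\le C\|u(h)-\phi\|_2,\label{Dh1}\\
e^{-it\Delta}\big(u(t+h)-u(t)\big)\ \text{converges in $L^2$ as }t\to\infty .\label{Dh2}
\end{gather}
Define
\[
d_N=N\sup_{t\in\R}\ \sup_{0\le h\le N^{-2}}\|u(t+h)-u(t)\|_2 .
\]
We claim that $d\in l^2$. The function $z=u-P_{\le N}\phi$ has $z(0)=P_{>N}\phi\in L^2$ and solves
\[
iz_t+\Delta z=Vz-\Delta P_{\le N}\phi+VP_{\le N}\phi .
\]
Apply Lemma \ref{lem:lin} on $[0,N^{-2}]$, and estimate the last term by \eqref{V3}. Since $u(h)-\phi=z(h)-z(0)$, \eqref{Dh1} gives
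\[
d_N\le CN\Big(\|P_{>N}\phi\|_2+N^{-2}\|\Delta P_{\le N}\phi\|_2+\sum_{N'\le N}\Big(\frac{N'}N\Big)^{2-\delta}\|P_{N'}\phi\|_2\Big)\le C(\Gamma e(0))_N .
\]
This proves the claim.

\medskip\noindent\emph{Step 3: a square-summable majorant.}
Let $u^{\rm av}(t)=N^2\int_t^{t+N^{-2}}u(s)\,ds$. Then $N\|u(t)-u^{\rm av}(t)\|_2\le d_N$, and the equation gives
\[
\Delta u^{\rm av}(t)=N^2\int_t^{t+N^{-2}}(Vu)(s)\,ds-iN^2\big(u(t+N^{-2})-u(t)\big).
\]
Applying $\Delta^{-1}P_N$, we obtain
\[
e_N(t)\le Cd_N+CN^{-1}\sup_{s\ge t}\|P_N(Vu)(s)\|_2 .
\]
By \eqref{PNF}, the bounded sequence $e^*_N=\sup_{t\ge T}e_N(t)$ satisfies $e^*\le Cd+C\beta(T)\Gamma e^*$. Fix $T$ so large that $C\beta(T)\Gamma$ has norm at most $1/2$ on $l^\infty$ and on $l^2$. Iteration in $l^\infty$ gives $e^*\le\sum_{j\ge0}(C\beta(T)\Gamma)^jCd$. Therefore $e^*\in l^2$.

\medskip\noindent\emph{Step 4: convergence.}
Fix $N$ and let $h=N^{-2}$. The function in \eqref{Dh2} equals
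\[
(e^{ih\Delta}-1)U(t)+e^{ih\Delta}\big(U(t+h)-U(t)\big).
\]
By Duhamel's formula and \eqref{PNF}, $\|P_N(U(t+h)-U(t))\|_2\le CN^{-1}\beta(t)\to0$. So $(e^{ih\Delta}-1)P_NU(t)$ converges in $L^2$. On the frequency support of $P_N$ we have $1/4\le h|\xi|^2\le4<2\pi$, and hence $|e^{-ih|\xi|^2}-1|\ge c$. Thus $P_NU(t)$ converges in $L^2$ for each $N$.

Since $N\|P_NU(t)\|_2\le e^*_N$ for $t\ge T$, dominated convergence shows that $U(t)$ converges in $\dot H^1$ to some $U_+$.

If $\phi\in H^1$, then $u\in C(\R,L^2)$ by \eqref{half}. Lemma \ref{lem:lin} with $z=u$ and $W=V$ shows that $U(t)$ also converges in $L^2$. Theorem \ref{thm:scat} is proved.\qed

\begin{thebibliography}{99}
\small
\bibitem{AT} L. Aloui and S. Tayachi, Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation, \emph{Discrete Contin. Dyn. Syst.} 41 (2021).
\bibitem{Bourgain} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, \emph{J. Amer. Math. Soc.} 12 (1999).
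\bibitem{CC} L. Campos and M. Cardoso, A virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS, \emph{Proc. Amer. Math. Soc.} 150 (2022).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CHL} Y. Cho, S. Hong, and K. Lee, On the global well-posedness of focusing energy-critical inhomogeneous NLS, \emph{J. Evol. Equ.} 20 (2020).
\bibitem{CL} Y. Cho and K. Lee, On the focusing energy-critical inhomogeneous NLS: weighted space approach, arXiv:2002.12355.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Ann. of Math.} 167 (2008).
\bibitem{Gill} T. S. Gill, Optical guiding of laser beam in nonuniform plasma, \emph{Pramana} 55 (2000).
\bibitem{GM} C. M. Guzm\'an and J. Murphy, Scattering for the non-radial energy-critical inhomogeneous NLS, arXiv:2101.04813.
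\bibitem{GX} C. M. Guzm\'an and C. Xu, Dynamics of the non-radial energy-critical inhomogeneous NLS, arXiv:2406.07535.
\bibitem{Kato} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987).
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006).
\bibitem{Lee} Y. Lee, The 3D energy-critical inhomogeneous nonlinear Schr\"odinger equation with strong singularity, arXiv:2501.02697.
\bibitem{MS} V. Maz'ya and T. Shaposhnikova, On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces, \emph{J. Funct. Anal.} 195 (2002).
\bibitem{MMZ} C. Miao, J. Murphy, and J. Zheng, Scattering for the non-radial inhomogeneous NLS, arXiv:1912.01318.
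\bibitem{Park23} D. Park, Global well-posedness and scattering of the defocusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with radial data, arXiv:2307.07204.
\bibitem{Park24} D. Park, Global well-posedness and scattering for the focusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with non-radial data, arXiv:2410.12321.
\bibitem{Pecher} H. Pecher, Solutions of semilinear Schr\"odinger equations in $H^s$, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 67 (1997).
\bibitem{RV} E. Ryckman and M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$, \emph{Amer. J. Math.} 129 (2007).
\bibitem{Tao05} T. Tao, Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data, \emph{New York J. Math.} 11 (2005).
\bibitem{TaoNS} T. Tao, Quantitative bounds for critically bounded solutions to the Navier--Stokes equations, arXiv:1908.04958.
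\bibitem{TV} T. Tao and M. Visan, Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions, \emph{Electron. J. Differential Equations} 2005, No. 118.
\bibitem{Visan} M. Visan, The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions, \emph{Duke Math. J.} 138 (2007).
\bibitem{YZL} B. Yang, L. Zhang, and B. Liu, Global well-posedness and scattering for defocusing energy-critical inhomogeneous NLS in dimensions $d\ge3$, arXiv:2604.16856.
\end{thebibliography}

\end{document}
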